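\documentclass{article}
\usepackage{amsmath,amssymb,tikz}
\def\<{\langle}
\def\>{\rangle}
\title{A Dense Packing of Regular Tetrahedra, Checked by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\, We give a short proof of Chen's theorem that regular tetrahedra can be packed with density $D>.7786157$. In suitable coordinates, the Kallus--Elser--Gravel packing ($D=\frac{100}{117}$) can be verified with three inequalities and arithmetic modulo 10.

\section{Introduction}

What fraction of space can be filled by equal regular tetrahedra? David Hilbert [6] included this question in his 18th problem. Its history goes back to Aristotle, and is told by Marjorie Senechal [11].

If the tetrahedra are lattice translates of one another, Douglas Hoylman [7] showed that the answer is $D=\frac{18}{49}$. John Conway \& Salvatore Torquato [3] allowed many orientations and reached $D\approx .7175$. This was still below the optimal density for spheres, $D=\pi/\sqrt{18}\approx .7405$, established by Thomas Hales [5].

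Elizabeth Chen [1] was the first to pass the sphere, with $D>.7786157$. Her packing has 18 tetrahedra per fundamental domain, grouped in non-convex clusters. She obtains it by solving contact equations and optimizing numerically, and verifies it with a catalogue of separating planes.

Amir Haji-Akbari et al.\ [4] reached $D\approx .8503$ by simulation. Yoav Kallus, Veit Elser \& Simon Gravel [9] then found packings with $D=\frac{100}{117}$ and only 4 tetrahedra per fundamental domain. Theirs is the simplest earlier construction we know that gives Chen's bound. To exclude overlaps, they list 46 nearby tetrahedra with a closest-lattice-point algorithm, and search exhaustively for a separating plane for each one. The list and the planes are not printed.

Salvatore Torquato \& Yang Jiao [12] deformed these packings to get $D=\frac{12250}{14319}$. Elizabeth Chen, Michael Engel \& Sharon Glotzer [2] got $D=\frac{4000}{4671}\approx .8563$, which is still the record (see [8]). Their proof reduces to 26 neighboring clusters, which are then treated by incidence conditions and separating planes.

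Here we prove Chen's theorem in the stronger form due to Kallus, Elser \& Gravel.

\medskip
\noindent{\bf Theorem.} {\it There is a periodic packing of congruent regular tetrahedra with density $D=\frac{100}{117}>.8547>.7786157$.}
\medskip

The packing is one of those in [9]. What is new is the verification. We choose coordinates in which the clusters stand in columns over a rectangular grid, and then treat all pairs of clusters at once, in four short cases. The proof uses no computer, no list of neighbors, and no result from the literature.

\section{Description by Construction}

An invertible linear map preserves both disjointness and density. So we may work with non-regular tetrahedra, provided that a single linear map makes all of them regular and congruent.

\subsection{The cluster $\mathbf B$}

Let $\mathbf B$ be the open set of points $\<x,y,z\>$ with
\begin{equation}\label{B}
|x|<z,\qquad |y|<z,\qquad |x-y|<40-4z .
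\end{equation}
These inequalities imply $0<z<10$.

The plane $x=y$ cuts the closure of $\mathbf B$ into two halves, which are exchanged by $x\leftrightarrow y$. One half is given by
\[
y\le x,\qquad x\le z,\qquad -y\le z,\qquad x-y\le 40-4z .
\]
This is the tetrahedron with vertices
\[
o=\<0,0,0\>,\quad p=\<10,10,10\>,\quad q=\<-10,-10,10\>,\quad r=\tfrac{20}{3}\<1,-1,1\>,
\]
since each of these points gives equality in exactly three of the four inequalities and satisfies the other. Its volume is $\frac16|\det[p,q,r]|=\frac{4000}{9}$.

\subsection{The packing $\mathbf P$}

For integers $i,j,k$, let $\mathbf B_{ijk}$ be the set of points $\<X,Y,Z\>$ whose `local coordinates'
\begin{equation}\label{P}
x=X-8i,\qquad y=Y-13j,\qquad z=(-1)^iZ+4+5j+10k
\end{equation}
satisfy \eqref{B}. For even $i$ this is a translate of $\mathbf B$. For odd $i$ it is a translate of the mirror image of $\mathbf B$ under $z\mapsto -z$. Let $\mathbf P$ be the family of all the $\mathbf B_{ijk}$, each cut into its 2 tetrahedra.

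\subsection{The regularizing map $L$}

Put $L\<x,y,z\>=\<x+y,\ \sqrt6\,(x-y),\ \sqrt{12}\,z\>$. The images of $o,p,q,r$ are
\[
\<0,0,0\>,\quad \<20,0,20\sqrt3\>,\quad \<-20,0,20\sqrt3\>,\quad \tfrac{40}{3}\<0,\sqrt6,\sqrt3\>,
\]
and all six distances between them equal 40. Moreover, $L$ turns the maps $x\leftrightarrow y$ and $z\mapsto -z$ into reflections in coordinate planes. So $L$ takes every tetrahedron of $\mathbf P$ to a regular tetrahedron with edge length 40.

\section{Pictures \& Equations}

The slice of $\mathbf B$ at height $z$ is a square of side $2z$, with two opposite corners cut off when $z>\frac{20}{3}$. A horizontal slice of $\mathbf P$ consists of such shapes, centered on the grid $\<8i,13j\>$. The picture shows two slices, for illustration only.

\begin{center}
\begin{tikzpicture}[scale=.1]
\foreach \a in {0,8,16,24}{
 \foreach \b in {0,26}
  \draw[fill=black!10,shift={(\a,\b)}] (-4,-4) rectangle (4,4);
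 \draw[fill=black!30,shift={(\a,13)}]
  (9,9)--(5,9)--(-9,-5)--(-9,-9)--(-5,-9)--(9,5)--cycle;}
\node at (12,-11) {$Z=0$};
\foreach \a in {56,72}{
 \foreach \b in {0,26}{
  \draw[fill=black!10,shift={(\a,\b)}] (-6,-6) rectangle (6,6);
  \draw[fill=black!10,shift={(\a,\b)}] (6,-2) rectangle (10,2);}
 \draw[fill=black!30,shift={(\a,13)}] (-1,-1) rectangle (1,1);
 \draw[fill=black!30,shift={(\a,13)}]
  (15,7)--(3,7)--(1,5)--(1,-7)--(13,-7)--(15,-5)--cycle;}
\node at (68,-11) {$Z=2$};
\end{tikzpicture}
\end{center}

Suppose that a point lies in both $\mathbf B_{ijk}$ and $\mathbf B_{i'j'k'}$, with local coordinates $\<x,y,z\>$ and $\<x',y',z'\>$. Write
\[
m=i'-i,\qquad n=j'-j,\qquad s=z+z'.
\]
Then $x-x'=8m$ and $y-y'=13n$. Adding the two copies of \eqref{B} and using the triangle inequality gives
\begin{equation}\label{I}
8|m|<s,\qquad 13|n|<s,\qquad |8m-13n|<80-4s .
\end{equation}
The height $Z$ in \eqref{P} cancels from either $z+z'$ or $z-z'$, so
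\begin{equation}\label{C}
\begin{aligned}
s&\equiv 8+5n \pmod{10} &&\text{if $m$ is odd},\\
z-z'&\equiv 5n \pmod{10} &&\text{if $m$ is even}.
\end{aligned}
\end{equation}

\section{Proof by Hand}

\subsection{The clusters are disjoint}

We show that the two clusters in Sec.~3 have the same indices. Since $13|n|<s<20$, we have $|n|\le1$. This leaves four cases, and we apply \eqref{I} and \eqref{C} in each.

\begin{enumerate}
\item {\it $n=0$, $m$ odd.} Then $8<s<18$ and $s\equiv8\pmod{10}$, which is impossible.

\item {\it $|n|=1$, $m$ odd.} Then $13<s<20$ and $s\equiv3\pmod{10}$, which is impossible.

\item {\it $|n|=1$, $m$ even.} Then $|z-z'|=5$, and by symmetry we may assume $z'=z-5$. So $8|m|<s=2z-5<15$, which forces $m=0$. Now \eqref{B} gives
\[
13=|(x-y)-(x'-y')|<(40-4z)+2z'=25-s,
\]
which contradicts $s>13$.

\item {\it $n=0$, $m$ even.} Then $8|m|<s<20-2|m|$, which forces $m=0$. Now $10|k-k'|=|z-z'|<10$, so $\<i,j,k\>=\<i',j',k'\>$.
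\end{enumerate}

\noindent Hence $\mathbf P$ is a packing.

\subsection{The packing density}

By \eqref{P}, the lattice with basis $\<16,0,0\>$, $\<0,13,5\>$, $\<0,0,10\>$ permutes the clusters, with 2 orbits ($i$ even and $i$ odd). So there are 4 tetrahedra per fundamental domain of volume $V=16\cdot13\cdot10=2080$, and
\[
D=\frac{4}{2080}\cdot\frac{4000}{9}=\frac{100}{117}.
\]
By Sec.~2.3, $L\mathbf P$ is a periodic packing of congruent regular tetrahedra with this density. The Theorem is proved. \hfill$\square$

\subsection{Remark: the densest known packing}

This remark is not needed for the Theorem. It shows that the same coordinates also give a short check of the record packing of [2].

Let $\mathbf C=4\mathbf B$, let $w=\<32,-1,32\>$, and let $\Lambda$ be the lattice of vectors
\[
\lambda=\<64i+3k,\ 54j+4k,\ 21j+40k\>,\qquad i,j,k\in\mathbb Z .
\]
The clusters are $\lambda+\mathbf C$ and $\lambda+w-\mathbf C$. (This is a double lattice in the sense of [10], as in [2, 9].) Again $L$ makes the tetrahedra regular and congruent. Each has volume $64\cdot\frac{4000}{9}$ before $L$ is applied, and $V=64\cdot2076$, so $D=\frac{4000}{4671}$. We exclude overlaps by the classical test with sum and difference bodies, which goes back to Minkowski.

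\medskip
\noindent{\it Opposite orientations.} An overlap gives a point $\<X,Y,Z\>=w+\lambda$ of $\mathbf C+\mathbf C=8\mathbf B$. Thus
\[
|X|<Z,\qquad |Y|<Z,\qquad |X-Y|<320-4Z,
\]
and in particular $0<Z<80$.

If $j\ge1$, then $Z-Y=33-33j+36k>0$ gives $k\ge1$, so $Z\ge93$. If $j\le-1$, then $Z+Y=31+75j+44k>0$ gives $k\ge1-j$, so $Z\ge91$. Hence $j=0$ and $k\in\{0,1\}$. But $k=0$ gives $|X|=|32+64i|\ge32=Z$, and $k=1$ gives $|X-Y|=|32+64i|\ge32=320-4Z$. Both are impossible.

\medskip
\noindent{\it Equal orientations.} An overlap gives a nonzero point $\<X,Y,Z\>=\lambda$ of $\mathbf C-\mathbf C$, and we may assume $j\ge0$. On the five vertices of $\mathbf C$, the forms $z$, $y$, $5x-y$, $x\pm z$, $2y-x\pm3z$ have ranges of length $40$, $80$, $320$, $80$, $160$. Since $\mathbf C$ is open,
\begin{gather*}
|Z|<40,\qquad |Y|<80,\qquad |5X-Y|<320,\\
|X|+|Z|<80,\qquad |2Y-X|+3|Z|<160 .
\end{gather*}
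The first two inequalities give $519j=10Y-Z<840$, so $j\le1$.

If $j=0$, the first gives $k=0$ and the third gives $i=0$, so $\lambda=0$. If $j=1$, the first gives $\lambda=\<64i,54,21\>$ or $\<64i-3,50,-19\>$, and the fourth gives $i=0$. Then $|2Y-X|+3|Z|$ equals 171 or 160, which contradicts the fifth. \hfill$\square$

\section{Conclusion}

The proof is short because of the slicing direction. We slice perpendicular to the two-fold axes of the packing in [9], whose parameter we take at the midpoint $\frac{65}{112}$ of its range. Every cluster then appears as a clipped square, and all the squares grow or shrink at the same rate. For any two clusters, either the sum or the difference of their sizes is constant, and this is what turns the overlap test into the congruences \eqref{C}.

We do not improve the record, and the optimal density for regular tetrahedra remains unknown.

\section*{References}
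{\footnotesize
\begin{enumerate}
\item Chen, E.R.: A dense packing of regular tetrahedra. Discrete Comput. Geom. {\bf 40}, 214--240 (2008). arXiv:0908.1884
\item Chen, E.R., Engel, M., Glotzer, S.C.: Dense crystalline dimer packings of regular tetrahedra. Discrete Comput. Geom. {\bf 44}, 253--280 (2010). arXiv:1001.0586
\item Conway, J.H., Torquato, S.: Packing, tiling, and covering with tetrahedra. Proc. Natl. Acad. Sci. U.S.A. {\bf 103}, 10612--10617 (2006)
\item Haji-Akbari, A., et al.: Disordered, quasicrystalline and crystalline phases of densely packed tetrahedra. Nature {\bf 462}, 773--777 (2009)
\item Hales, T.C.: A proof of the Kepler conjecture. Ann. Math. {\bf 162}, 1065--1185 (2005)
\item Hilbert, D.: Mathematical problems. Bull. Am. Math. Soc. {\bf 8}, 437--479 (1902)
\item Hoylman, D.J.: The densest lattice packing of tetrahedra. Bull. Am. Math. Soc. {\bf 76}, 135--137 (1970)
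\item Jiao, Y., Shan, W.: Polynomial-deficit upper bounds for general congruent packings of regular $d$-simplices and non-tiling polytopes. arXiv:2612.34187 (2026)
\item Kallus, Y., Elser, V., Gravel, S.: Dense periodic packings of tetrahedra with small repeating units. Discrete Comput. Geom. {\bf 44}, 245--252 (2010). arXiv:0910.5226
\item Kuperberg, G., Kuperberg, W.: Double-lattice packings of convex bodies in the plane. Discrete Comput. Geom. {\bf 5}, 389--397 (1990)
\item Senechal, M.: Which tetrahedra fill space? Math. Mag. {\bf 54}, 227--243 (1981)
\item Torquato, S., Jiao, Y.: Analytical constructions of a family of dense tetrahedron packings and the role of symmetry. arXiv:0912.4210 (2009)
\end{enumerate}}

\end{document}
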